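\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp incidence bounds for pseudoflats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the logarithmic factors from the {\L}aba--Solymosi incidence
theorem for pseudoplanes in $\rr^3$. We also extend it to
$d$-dimensional pseudoflats in $\rr^n$, with conditions imposed only on
intersections of $s$ or more members. The bound on the number of
$k$-rich pseudoflats is attained up to a constant for every homogeneous
set of $N$ points: throughout the range of $k$ if $s>n/(n-d)$, and for
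all $s$ if $k$ is below a constant multiple of $N^{d/(n+d)}$.
\end{abstract}

\section{Introduction}\label{intro}

The Szemer\'edi--Trotter theorem \cite{SzT} determines, up to a
constant, how many lines can contain $k$ points each of a planar set of
$N$ points. Pach and Sharir \cite{PS} extended the upper bound to curves
determined by $r$ points. {\L}aba and Solymosi \cite{LS} showed that, for
evenly spread point sets, such estimates hold in $\rr^3$ for surfaces
subject to no algebraic or topological condition. Their main result
\cite[Theorem 1.5]{LS} bounds the number of $k$-rich members of a
non-degenerate type $r$ family of {\em pseudoplanes} by
\begin{equation}\label{e-LS}
O\big(N^{r+1}(\log N\log k)^{3r/2+2}/k^{3r/2+1}\big).
\end{equation}
They asked whether the logarithms can be dropped, and remarked that it
was unclear even how to define pseudoflats of higher dimension.

In this paper we drop the logarithms, prove the corresponding theorem in
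all dimensions under weaker hypotheses, and give matching lower bounds.
Throughout, $1\le d<n$ and $r,s\ge2$ are fixed integers, and cubes are
axis-parallel and half-open. Implicit constants depend only on $n,r,s$
and the constants in the next two definitions.

\begin{definition}\label{def-hom}
(cf.\ \cite{SV}, \cite{LS})
A set $P\subset\rr^n$ of $N$ points is {\em homogeneous} if it lies in a
cube $Q$ of volume $\Theta(N)$ and has $O(1)$ points in each unit cube.
A set is {\em $k$-rich} if it has at least $k$ points in common with $P$.
\end{definition}

\begin{definition}\label{def-rect}
Fix a constant $K$. A set $E\subset\rr^n$ is {\em $e$-rectifiable} if,
for every cube $R$ and every integer $t\ge1$, it meets at most $Kt^e$ of
the $t^n$ congruent subcubes of $R$.
\end{definition}

In \cite{LS} this condition is worded for the enclosing cube, but it is
applied in subcubes as well (in Case 2 of the main proof). This is
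unavoidable: Proposition \ref{prop-local} shows that (\ref{e-LS}) is
false if the condition is assumed for $R=Q$ alone.

\begin{definition}\label{def-pf}
Let $\cals$ be a family of subsets of $\rr^n$. A {\em section} is an
intersection of $s$ or more distinct members of $\cals$. We call $\cals$
a {\em type $(r,s)$ family of $d$-pseudoflats} if:

\smallskip
(i) every member is $d$-rectifiable;

\smallskip
(ii) for every chain of sections $F_1\supsetneq\dots\supsetneq F_h$, the
set $F_h$ is $(d-h)$-rectifiable if $h<d$, and has fewer than $r$ points
if $h\ge d$.

\smallskip
\noindent
A member $S$ is {\em spanned by $P$} if $P\cap S$ is contained in fewer
than $s$ members.
\end{definition}

For $s=2$ and $d=1,2$ these are the pseudolines and pseudoplanes of
\cite{LS} (see Section \ref{examples}). A pseudoplane with a defining
$(r+1)$-tuple of points of $P$, in the sense of \cite{LS}, is spanned by
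$P$. The hypotheses become weaker as $s$ grows.

\begin{theorem}\label{thm-upper}
Let $P\subset\rr^n$ be a homogeneous set of $N$ points, and let $\cals$
be a type $(r,s)$ family of $d$-pseudoflats, all spanned by $P$. Then:

\smallskip
(i) every member of $\cals$ contains $O(N^{d/n})$ points of $P$;

\smallskip
(ii) for $k\ge r$, the number of $k$-rich members of $\cals$ is
$$O\Big(\frac{N^{r+d-1}}{k^{1+n(r+d-2)/d}}\Big).$$
\end{theorem}

For pseudoplanes in $\rr^3$ the bound is $O(N^{r+1}/k^{3r/2+1})$, which
answers the question from \cite{LS}.

\begin{theorem}\label{thm-lower}
Let $P\subset\rr^n$ be any homogeneous set of $N$ points, and let
$r+d-1\le k\le cN^{d/n}$, with $c>0$ a small constant. Assume that either

\smallskip
(i) $s>n/(n-d)$, or

\smallskip
(ii) $k\le cN^{d/(n+d)}$.

\smallskip
\noindent
Then there is a type $(r,s)$ family of $d$-pseudoflats, with $K$
depending only on $n$ and $r$, which consists of
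$$\Omega\Big(\frac{N^{r+d-1}}{k^{1+n(r+d-2)/d}}\Big)$$
$k$-rich sets spanned by $P$. If $s=n/(n-d)$, the same holds for all
$k$ in the stated range, with the bound divided by
$(\log k)^{(r+d-2)/(s-1)}$.
\end{theorem}

Thus the extremal problem is solved up to constants whenever
$s>n/(n-d)$. This includes $s=2$ whenever $d<n/2$. In particular, the
pseudoline bound \cite[Theorem 1.3]{LS} is sharp for all $r$ and $k$ when
$n\ge3$. For surfaces in $\rr^3$, Theorem \ref{thm-upper} is sharp for
all $k$ if $s\ge4$, and sharp up to $(\log k)^{r/2}$ if $s=3$. If $s=2$,
it is sharp for every $r$ when $k\le cN^{2/5}$, so the exponents in
(\ref{e-LS}) are optimal. It is also sharp for all $k$ when $r=2$, by the
grid example in \cite{ST}. We have not been able to decide whether it is
sharp for $s=2$, $r\ge3$ and $k$ between $N^{2/5}$ and $N^{2/3}$.

\medskip
{\bf Remark.} Summing over $k$ shows that $M$ pseudoflats as in Theorem
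\ref{thm-upper} have $O(M^{\beta/(\beta+1)}N^{(r+d-1)/(\beta+1)}+M)$
incidences with $P$, where $\beta=n(r+d-2)/d$. For pseudoplanes in
$\rr^3$ this is $O(M^{\frac{3r}{3r+2}}N^{\frac{2r+2}{3r+2}}+M)$.

\medskip
The closest earlier work besides \cite{LS} is that of Solymosi and T\'oth
\cite[Section 2]{ST}. Extending a result of Solymosi and Vu \cite{SV} on
lines, they proved that a homogeneous set spans $O(N^{d+1}/k^{n+1})$
$k$-rich affine $d$-flats. The case of affine flats in Theorem
\ref{thm-upper} is therefore theirs. For arbitrary point sets, Elekes and
T\'oth \cite{ET} and Lund \cite{Lund} bounded the number of rich flats
whose points are not concentrated on a smaller flat. Polynomial
partitioning gives bounds for arbitrary points and surfaces in $\rr^3$;
see Zahl \cite{Z} and Sharir and Solomon \cite{SS}. Those results require
algebraic surfaces of bounded degree.

The pseudoflats in Theorem \ref{thm-lower} are finite sets, as the
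definitions here and in \cite{LS} permit. They do not settle whether the
Pach--Sharir bound is tight for continuous plane curves, a problem
discussed in \cite{SuZ}.

Our proof of Theorem \ref{thm-upper} follows the scheme that Solymosi and
T\'oth used for flats. One stops at the largest dyadic cubes in which a
pseudoflat is concentrated on something smaller, counts the smaller
objects by induction, and recovers the pseudoflat by adding points from
the parent cube. Their argument relies on affine dimension and on Beck's
theorem, neither of which is available here. We use instead a rank
defined by chains of sections, and we discard sparse cubes by a rule that
keeps the sums over all scales convergent. For Theorem \ref{thm-lower} we
apply the standard deletion method to random graphs of functions built
digit by digit; case (ii) uses Reed--Solomon codes.

Section \ref{examples} contains examples. Theorems \ref{thm-upper} and
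\ref{thm-lower} are proved in Sections \ref{sec-upper} and
\ref{sec-lower}.

\section{Examples of pseudoflats}\label{examples}

For $d=1$ and $s=2$, condition (ii) of Definition \ref{def-pf} says that
any $r$ points lie in at most one member. This is the definition of a
type $r$ family of pseudolines in \cite{LS}. A type $r$ family of
pseudoplanes in \cite{LS} is a family of $2$-rectifiable sets whose
pairwise intersections form a type $r$ family of pseudolines.

\begin{proposition}\label{prop-ex}
(i) The type $r$ families of pseudoplanes are exactly the type $(r,2)$
families of $2$-pseudoflats.

(ii) Affine $d$-flats form a family of type $(2,2)$, and $d$-spheres form
a family of type $(3,2)$.

(iii) A family of $d$-rectifiable sets has type $(r,s)$, with $K$
replaced by $\max(K,r+d)$, if any $r+d-1$ points lie in fewer than $s$
members.
\end{proposition}

\begin{proposition}\label{prop-local}
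Suppose that rectifiability is required only for $R=Q$. Then for
arbitrarily large $N$ there are a homogeneous set $P\subset\rr^3$ of $N$
points and a type $2$ family of $N^{3+1/35}/k^4$ pseudoplanes, where
$k=N^{9/35}$, each of them $k$-rich and containing a defining triple of
points of $P$.
\end{proposition}

{\it Proof of Proposition \ref{prop-ex}.}
(i) Consider a type $r$ family of pseudoplanes. A section $F_1$ lies in
some $S\cap S'$ with $S\ne S'$, so it is $1$-rectifiable. If
$F_2\subsetneq F_1$ is a section, some member $S''$ contains $F_2$ but
not $F_1$. Then $F_2$ lies in the distinct pseudolines $S\cap S'$ and
$S\cap S''$, so $|F_2|<r$. Conversely, in a family of type $(r,2)$, let
$V\ne V'$ be pairwise intersections. They are $1$-rectifiable, and
$V\cap V'$ is a section properly contained in one of them. Hence
$|V\cap V'|<r$.

(ii) By \cite{BPR}, $u$ linear polynomials realize $O(u^e)$ sign
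conditions on an $e$-dimensional real algebraic set defined by
polynomials of bounded degree. As in \cite[Section 2]{LS}, such a set is
therefore $e$-rectifiable. In a chain of sections, $F_h$ is a flat
(respectively, a sphere or a point) of dimension at most $d-h$, or is
empty. So $|F_d|\le1$ for flats and $|F_d|\le2$ for spheres.

(iii) Sections have at most $r+d-2$ points, so $|F_h|\le r+d-1-h$ in any
chain. \qed

\medskip
{\it Proof of Proposition \ref{prop-local}.}
Let $g\ge2$ be a power of $2$, and let $P$ be the cubic grid with
$N=g^{105}$ points. Partition $Q$ into $g^{18}$ congruent cubes, called
{\em boxes}. Similarly partition each box into $u=g^{12}$ {\em blocks},
and each block into $m=g^{15}$ {\em cells}. A cell contains $q=g^{60}$
points, which we label by $\ff_q$. The boxes form $g^6$ horizontal layers
of $u$ boxes each. Label the boxes in each layer, and the blocks in each
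box, by $\ff_u$. Number the cells in each block from $1$ to $m$. Put
$k=um=g^{27}$.

Choose $u$ vertical lines in $\ff_q^2$, indexed by $b\in\ff_u$. On the
line $b$ choose distinct points $\xi(b,1),\dots,\xi(b,m)$, so that no
non-vertical line contains three chosen points. This can be done
greedily, since at most $k^2<q$ points are forbidden at each step.

A layer and two affine maps $\pi:\ff_u\to\ff_u$, $f:\ff_q^2\to\ff_q$
define a set $S$ of $k$ points. Namely, for each box $b$ of the layer and
each $j\le m$, take the point labelled $f(\xi(b,j))$ in cell $j$ of block
$\pi(b)$. Call the part of $S$ in one box a {\em patch}. Distinct patches
share at most one point.

Consider two such sets in the same layer. If $\pi\ne\pi'$, they meet in
at most one box, hence in a patch or in at most one point. If $\pi=\pi'$
and $f\ne f'$, the zero set of $f-f'$ is a line or is empty. Then they
meet in a patch, or in at most two points, lying in different boxes. It
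follows that any two points lie in at most one pairwise intersection.
Also, two points of one patch and a point of another form a defining
triple. The number of sets is $g^6u^2q^3=g^{210}=N^{3+1/35}/k^4$.

Finally, divide $Q$ into $t^3$ subcubes. A patch meets
$O(\min(g^{15},1+t^3g^{-30}))$ of them, which is $O(t)$. If $t\le g^6$,
then $S$ meets $O(t^2)$ of them because it lies in one layer. If $t>g^6$,
it meets $O(\min(g^{27},g^{12}+t^3g^{-18}))=O(t^2)$ of them. \qed

\section{Proof of Theorem \ref{thm-upper}}\label{sec-upper}

After translating and enlarging $Q$, we may assume that $Q=[0,a)^n$ with
$a$ a power of $2$. Let $\Lambda\ge2$ be a constant bounding the number
of points of $P$ in a unit cube. Each member of $\cals$ meets at most
$Ka^d$ of the unit subcubes of $Q$, and (i) follows.

For (ii), write
$$\rho=r+d-1,\qquad \gamma=(\rho-1)/d,\qquad \beta=n\gamma .$$
We must prove the bound $O(N^\rho/k^{\beta+1})$.

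A {\em subflat} is a subset of $P$ that either has fewer than $r$ points
or is the intersection of $P$ with a section. An intersection of subflats
is a subflat. So if $B\subset P$ lies in some subflat, there is a
smallest such subflat, denoted by $\hull B$.

We assign a {\em rank} to each subflat $F$. If $|F|<r$, the rank is
$|F|$. Otherwise the rank is $\rho-h$, where $h$ is the greatest length
of a chain of subflats $F_1\supsetneq\dots\supsetneq F_h=F$. Given such a
chain, let $\tilde F_j$ be the intersection of all members containing
$F_j$. This is a section with $P\cap\tilde F_j=F_j$, and these sections
form a strictly decreasing chain. By Definition \ref{def-pf},
$h\le d-1$ and $F$ is $(d-h)$-rectifiable. Thus the rank lies between
$r$ and $\rho-1$. In all cases, $F\subsetneq F'$ implies that $F$ has
smaller rank than $F'$.

By an {\em object} we mean a subflat or a member of $\cals$, the members
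being given rank $\rho$. An object of rank $i\ge r$ is
$(i-r+1)$-rectifiable. With $j=i-r+1\le d$ we have
$j(r+d-2)\le d(j+r-2)$, that is, $j\le(i-1)/\gamma$. Hence
\begin{equation}\label{e-rect}
\text{every object of rank $i\ge r$ is $(i-1)/\gamma$-rectifiable.}
\end{equation}
A set $B\subset P\cap G$ {\em spans} the object $G$ if it lies in no
subflat of smaller rank than $G$. Any larger subset of $P\cap G$ then
spans $G$ too. If $S\in\cals$ is spanned by $P$ and $|P\cap S|\ge r$,
then $P\cap S$ spans $S$ in this sense.

\begin{lemma}\label{lem-span}
(i) If $G$ is an object and $B\subset P\cap G$ lies in a subflat, then
$\hull B\subset G$.

(ii) A set $B$ spans fewer than $s$ objects of any given rank.
\end{lemma}

{\it Proof.}
Part (i) is clear if $G$ is a subflat or if $|B|<r$. Otherwise $B$ lies
in at least $s$ members, and the intersection of all members containing
$B$ is a section contained in $G$. For (ii), if $B$ spans a subflat $G$,
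then $G=\hull B$ by (i) and the monotonicity of rank. If $B$ spans a
member, then it lies in no section, hence in fewer than $s$ members.
\qed

\begin{lemma}\label{lem-extend}
Let $G$ be an object of rank $i$, let $F\subset G$ be a subflat of rank
$j<i$, and let $B\subset P\cap G$. Suppose that every subflat of rank
less than $i$ misses at least $w>0$ points of $B$. Then there are at
least $w^{i-j}$ sequences $(x_1,\dots,x_{i-j})\in B^{i-j}$ such that
$F\cup\{x_1,\dots,x_{i-j}\}$ spans $G$.
\end{lemma}

{\it Proof.}
Choose the points in turn, and write $B_u=F\cup\{x_1,\dots,x_u\}$. If
$B_{u-1}$ lies in a subflat of rank less than $i$, take
$x_u\in B\setminus\hull{B_{u-1}}$. Otherwise take any $x_u\in B$. There
are at least $w$ choices at each step. Suppose that $B_{i-j}$ lies in a
subflat of rank less than $i$. Then the first rule was used at every
step, so the ranks of the $\hull{B_u}$ increase strictly. Hence
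$\hull{B_{i-j}}$ has rank at least $i$, a contradiction. \qed

\medskip
In the rest of this section, a {\em dyadic cube} is a cube of side at
least $1$ obtained from $Q$ by repeated halving. For a dyadic cube $R$,
let $X_i(R,m)$ be the number of objects $G$ of rank $i$ such that
$P\cap G\cap R$ spans $G$ and has at least $m$ points. The theorem is the
case $R=Q$, $i=\rho$, $m=k$ of the following statement.

\begin{proposition}\label{prop-main}
If $R$ is a dyadic cube of volume $\nu$, $1\le i\le\rho$ and $m>0$, then
$$X_i(R,m)=O(\nu^i/m^{\beta+1}).$$
\end{proposition}

{\it Proof.}
Spanning sets are non-empty, so we may assume that $m\ge1$. We use
induction on $i$. If $i<r$, the objects counted are $i$-point subsets of
$P\cap R$. There are at most $(\Lambda\nu)^i$ of these, and none is
counted unless $m<r$.

Let $i\ge r$. For an object $G$ counted by $X_i(R,m)$, put
$A=P\cap G\cap R$. A dyadic cube $C\subset R$ that meets $A$ is
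{\em degenerate for $G$} if some subflat of rank less than $i$ contains
at least $|A\cap C|/(2\Lambda)$ points of $A\cap C$. In that case let $F$
be the smallest subflat containing those points, and call it the
{\em witness} of $(G,C)$. By Lemma \ref{lem-span}, $F\subset G$. Its rank
$j$ satisfies $1\le j<i$, and it is one of the objects counted by
$X_j(C,|A\cap C|/(2\Lambda))$. Every unit dyadic cube meeting $A$ is
degenerate, since a single point is a subflat of rank $1$.

We count separately the objects in the following two cases.

\medskip
{\bf Case 1:} $R$ is degenerate for $G$.
Let $F$ be the witness, of rank $j$. Since $A$ spans $G$, Lemma
\ref{lem-extend} applies with $B=A$ and $w=1$. So $F$ and some $i-j$
points of $P\cap R$ together span $G$. By Lemma \ref{lem-span}(ii) and
induction, the number of such $G$ is at most
$$\sum_{j=1}^{i-1}s\,(\Lambda\nu)^{i-j}X_j\big(R,m/(2\Lambda)\big)
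=O(\nu^i/m^{\beta+1}).$$

{\bf Case 2:} $R$ is not degenerate for $G$.
Let $X$ be the number of such $G$. For each of them, the maximal
degenerate cubes are disjoint and cover $A$. The parent of each maximal
degenerate cube lies in $R$ and is not degenerate.

Say that a maximal degenerate cube $C$ has {\em class} $(l,\mu)$ if its
side is $2^{-l}$ times that of $R$ and $\mu\le|A\cap C|<2\mu$. Here
$l\ge1$ and $\mu\in\{1,2,4,\dots\}$. Let $Y(l,\mu)$ be the number of
pairs $(G,C)$ with $G$ in Case 2 and $C$ a maximal degenerate cube for
$G$ of class $(l,\mu)$. Set
$$e=(i-1)/\gamma\ge1,\qquad \epsilon=1/(2\beta).$$
Call a class {\em heavy} if
\begin{equation}\label{e-heavy}
2^{le}\ge c_0\,m\,\mu^{-1-\epsilon},
\end{equation}
and {\em light} otherwise. The constant $c_0>0$ is chosen below.

\medskip
\noindent{\bf Lower bound:}
Fix $G$ and $\mu$. By (\ref{e-rect}), there are at most $K2^{le}$ cubes
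of class $(l,\mu)$. Summing this geometric series over the $l$ for which
(\ref{e-heavy}) fails gives $O(c_0m\mu^{-1-\epsilon})$ cubes, which
contain $O(c_0m\mu^{-\epsilon})$ points of $A$. Summing over $\mu$, we
find that the cubes of light classes contain $O(c_0m)$ points of $A$. We
choose $c_0$ so small that this is at most $m/2$. Since $|A|\ge m$,
\begin{equation}\label{e-low}
\sum_{(l,\mu)\ \rm heavy}2\mu\,Y(l,\mu)\ge Xm/2 .
\end{equation}

\noindent{\bf Upper bound:}
Fix $l$, $\mu$ and $j$. Let $Y_j$ be the number of pairs $(G,C)$ counted
by $Y(l,\mu)$ whose witness $F$ has rank $j$. Let $C'$ be the parent of
$C$. It is not degenerate, so every subflat of rank less than $i$ misses
at least $|A\cap C'|/2\ge\mu/2$ points of $A\cap C'$. By Lemma
\ref{lem-extend}, each pair gives at least $(\mu/2)^{i-j}$ tuples
$$(C,F,x_1,\dots,x_{i-j},G)$$
in which $x_1,\dots,x_{i-j}\in P\cap C'$ and
$F\cup\{x_1,\dots,x_{i-j}\}$ spans $G$. We count these tuples entry by
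entry.
\begin{itemize}
\item There are at most $2^{nl}$ choices of $C$.
\item By induction, there are $O((\nu2^{-nl})^j\mu^{-\beta-1})$ choices
of $F$.
\item There are $O((\nu2^{-nl})^{i-j})$ choices of $x_1,\dots,x_{i-j}$.
\item By Lemma \ref{lem-span}(ii), there are fewer than $s$ choices of
$G$.
\end{itemize}
Hence $Y_j=O(\nu^i2^{-nl(i-1)}\mu^{-\beta-1-(i-j)})$. Since $i-j\ge1$ and
$n(i-1)=e\beta$, summing over $j$ gives
\begin{equation}\label{e-up}
\mu\,Y(l,\mu)=O\big(\nu^i\,2^{-le\beta}\mu^{-\beta-1}\big).
\end{equation}

\noindent{\bf Conclusion:}
For fixed $\mu$, the sum of $2^{-le\beta}$ over the $l$ satisfying
(\ref{e-heavy}) is
$$O\big((\mu^{1+\epsilon}/m)^\beta\big)=O(\mu^{\beta+1/2}m^{-\beta}).$$
Combining (\ref{e-low}) and (\ref{e-up}), we obtain
$$Xm=O\Big(\nu^im^{-\beta}\sum_{\mu=1,2,4,\dots}\mu^{-1/2}\Big)
=O(\nu^im^{-\beta}).$$
This proves the proposition, and with it Theorem \ref{thm-upper}. \qed

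\medskip
{\bf Remark.} Rectifiability entered the proof of (ii) only through
(\ref{e-rect}). For $d=2$ it is therefore enough that the sections be
$(2-2/r)$-rectifiable, a weaker requirement when $r\ge3$.

\section{Proof of Theorem \ref{thm-lower}}\label{sec-lower}

We keep the notation $a,\Lambda,\rho,\beta$. Put
$\delta=N/(2\Lambda a^n)$, so that $\delta=\Theta(1)$ and $\delta<1$. Let
$t=2^I$ be the least power of $2$ with $\delta t^d/4\ge k$. Then
$t^d=\Theta(k)$, and $2\le t\le a$ if $c$ is small enough.

Divide $Q$ into $t^n$ congruent {\em cells}, indexed in the natural way
by $(x,y)\in[t]^d\times[t]^{n-d}$, where $[t]=\{0,\dots,t-1\}$. Let $q$
be the power of $2$ with $\Lambda(a/t)^n\le q<2\Lambda(a/t)^n$, and give
the points of $P$ in each cell distinct labels from $\ff_q$. This
identifies $P$ with a subset of density at least $\delta$ in
$$U=[t]^d\times[t]^{n-d}\times\ff_q .$$
The number of pseudoflats we need is of the order of
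\begin{equation}\label{e-T}
T:=t^{n-d}q^\rho=\Theta(N^\rho/k^{\beta+1}).
\end{equation}

Write the elements of $[t]$ with $I$ binary digits, most significant
first. By a {\em graph} we mean a set
$$\Gamma=\{(x,\phi(x),\lambda(x)):\ x\in[t]^d\}\subset U,$$
where $\lambda$ is arbitrary and, for each $l$, the first $l$ digits of
the coordinates of $\phi(x)$ depend only on the first $l$ digits of the
coordinates of $x$.

\begin{lemma}\label{lem-graph}
For every graph $\Gamma$, the set $P\cap\Gamma\subset\rr^n$ is
$d$-rectifiable with $K=16^n$.
\end{lemma}

{\it Proof.}
Here we use all dyadic cubes of $\rr^n$, of every size. At most $2^d$ of
the children of any dyadic cube meet $P\cap\Gamma$. For subcubes of $Q$
larger than a cell, this is the condition on $\phi$. For any other dyadic
cube at most one child meets the set, since the set lies in $Q$ and has
at most one point in each cell.

Let a cube $R$ of side $\ell$ be divided into $u^n$ congruent subcubes.
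Cover $R$ by $2^n$ dyadic cubes of side less than $2\ell$, and choose $l$
with $2u\le2^l<4u$. At most $2^n(4u)^d$ of their descendants of
generation $l$ meet $P\cap\Gamma$. Each descendant has side less than
$\ell/u$, so it meets at most $2^n$ of the subcubes of $R$. \qed

\medskip
By this lemma and Proposition \ref{prop-ex}(iii), it suffices to find
the required number of $k$-rich sets, each contained in some
$P\cap\Gamma$, such that any $\rho$ points lie in fewer than $s$ of them.
Since $k\ge\rho$, each of these sets is then spanned by $P$.

\medskip
{\bf Case 1:} $s\ge n/(n-d)$.
For $0\le l\le I$, call a subset of $[t]^d$ a {\em node of level $l$} if
it is obtained by prescribing the first $l$ digits of all coordinates. We
construct a random graph as follows. For each node of level $l\ge1$,
choose a uniformly random vector in $\{0,1\}^{n-d}$, and use it as the
vector of $l$-th digits of $\phi$ on that node. Choose each $\lambda(x)$
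uniformly in $\ff_q$. All choices are independent. For each $x$ the pair
$(\phi(x),\lambda(x))$ is uniformly distributed, so
$${\mathbb E}\,|P\cap\Gamma|\ge\delta t^d.$$

Let ${\bf x}=(x_1,\dots,x_\rho)$ be a tuple of distinct elements of
$[t]^d$. Let $E({\bf x})$ be the number of nodes of levels $1,\dots,I$
that contain at least one of them. Put $\kappa=(n-d)(s-1)$. The
probability that $s$ independent random graphs agree over all of
$x_1,\dots,x_\rho$ is
$$2^{-\kappa E({\bf x})}q^{-\rho(s-1)}.$$

We sum this over ${\bf x}$, choosing the entries in turn. There are $t^d$
choices of $x_1$, and it lies in $I$ nodes of positive level. Suppose
that a later entry lies in exactly $h$ new nodes, where $1\le h\le I$.
Then it shares a node of level $I-h$ with an earlier entry, which leaves
at most $\rho2^{dh}$ choices for it. Therefore
\begin{equation}\label{e-W}
\sum_{\bf x}2^{-\kappa E({\bf x})}q^{-\rho(s-1)}\le\frac{t^dW}{T^{s-1}},
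\qquad W:=\Big(\rho\sum_{h=1}^I2^{(d-\kappa)h}\Big)^{\rho-1}.
\end{equation}
Now $\kappa-d=(n-d)s-n$. So $W=O(1)$ if $s>n/(n-d)$, and
$W=O((\log k)^{\rho-1})$ if $s=n/(n-d)$.

Take independent random graphs $\Gamma_1,\dots,\Gamma_M$, where
$$M=\Big\lceil\Big(\frac{\delta}{2W}\Big)^{1/(s-1)}T\Big\rceil .$$
A {\em conflict} consists of $s$ distinct indices and $\rho$ elements of
$U$ common to the graphs with these indices. Let $Z$ be the number of
conflicts. By (\ref{e-W}),
$${\mathbb E}\,Z\le M(M-1)^{s-1}\frac{t^dW}{T^{s-1}}\le\frac\delta2Mt^d .$$
So we may fix an outcome with
$\sum_u|P\cap\Gamma_u|-Z\ge\delta Mt^d/2$.

For each conflict, delete one of its $\rho$ elements from one of its $s$
graphs. Let $S_u$ be what remains of $P\cap\Gamma_u$. Any $\rho$ points
now lie in $S_u$ for fewer than $s$ indices $u$, and
$\sum_u|S_u|\ge\delta Mt^d/2$. Since $|S_u|\le t^d$, at least
$\delta M/4$ indices satisfy $|S_u|\ge\delta t^d/4\ge k$. No set with at
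least $\rho$ points is repeated $s$ times, so we obtain at least
$\delta M/(4s)$ distinct $k$-rich sets. In view of (\ref{e-T}) and the
bounds on $W$, this proves the theorem under assumption (i), and also
its last assertion.

\medskip
{\bf Case 2:} $k\le cN^{d/(n+d)}$.
If $c$ is small enough, then $t^{n+d}\le a^n$, so $t^d\le q$. Fix an
injection $\xi:[t]^d\to\ff_q$. For $y\in[t]^{n-d}$ and a polynomial
$f$ over $\ff_q$ of degree less than $\rho$, let
$$\Gamma_{y,f}=\{(x,y,f(\xi(x))):\ x\in[t]^d\}.$$
These are $T$ graphs, any two of which share at most $\rho-1$ elements.
Each element of $U$ lies in exactly $q^{\rho-1}$ of them, so the average
of $|P\cap\Gamma_{y,f}|$ is at least $\delta t^d$. Hence at least
$\delta T/2$ of the sets $P\cap\Gamma_{y,f}$ have at least
$\delta t^d/2\ge k$ points. These sets are distinct, and any $\rho$
points lie in at most one of them. By (\ref{e-T}), this proves the
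theorem under assumption (ii). \qed

\end{document}
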